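\documentclass[twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\tg}{\tilde{\Gamma}}
\newcommand{\rl}{\rho_\Lambda}
\newcommand{\cp}{{\cal P}_\zeta}
\newcommand{\fnl}{f_{\rm NL}^{\rm eq}}

\begin{document}

\title{Inflation from Many Slowly Decaying Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a cascading universe, with no fundamental scalar field, whose decay rate and density fluctuations are both calculable. The vacuum energy is shared among many independent sectors, each of which tunnels once at a constant rate. Although the individual rates lie far below the Guth--Weinberg bound, we prove that the averaged universe exits to radiation domination. We obtain the power spectrum and bispectrum in closed form at leading order in the deviation from de Sitter space. If the sectors are copies of one theory, then for any distribution of their scales the spectrum is red, its amplitude is between $1$ and $4/3$ times the inverse number of transitions per e-fold, and $-0.27\le\fnl\le-0.20$. Scales spread uniformly in their logarithm give $n_s\simeq0.97$ for inflation near $10^{11}$~GeV. The cost is about $10^{11}$ sectors.
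\end{abstract}
\maketitle

\section{Introduction}

Watson, Perry, Kane and Adams \cite{WPKA} proposed that inflation could be a cascade of transitions, each turning some vacuum energy into radiation, with no inflaton at all. They treated the decay rate $\Gamma$ as a constant parameter and found the spectrum by quantizing an adiabatic fluid mode. They left open the derivation of $\Gamma$ and the perturbations when $\Gamma$ varies. They also argued that first order transitions must each be fast enough to percolate, which is the condition that old inflation fails \cite{Guth,GW}.

The best developed cascade is chain inflation \cite{FS}, where a field tunnels rapidly through a sequence of minima and the fluctuations come from the randomness of nucleation. When colliding walls dissipate, the spectrum is known from simulations \cite{FT,WF}, and the fit of \cite{WF} is extrapolated over fourteen decades in the nucleation rate. When walls cross freely, Cline, Moore and Wang \cite{CMW} found the amplitude analytically and estimated $f_{\rm NL}=O(1)$, but their scalar model is close to strong coupling. Most recently it was shown that the tilted cosine chain, whose rate is constant, fits the observed tilt only below about $3$~GeV unless a coupling to curvature is added \cite{BBFS}. Other proposals without an inflaton take the fluctuations from a modelled noise \cite{Barenboim} or from tensor modes \cite{IWI}.

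In this paper we let the transitions run in parallel and slowly. The result is a cascade with constant nucleation rates and minimal coupling to gravity that ends by itself and fits the data at a high scale. We derive its decay rate, allow that rate to vary, and find its correlators analytically, with bounds that do not depend on how the sectors are distributed.

Several ingredients are known. Many fields dropping out one at a time were studied in staggered inflation \cite{BBD}, with a smoothed decay and vacuum fluctuations. That a falling Hubble rate can complete a slow transition is the idea of extended inflation \cite{LS}. The Poisson statistics of bubbles were used in \cite{CMW}, and for a slow spectator transition in \cite{Barir,Buckley}. The two- and three-point functions of a single completing transition are treated in \cite{KOZ}.

In Section~\ref{sec2} we define the model and prove that inflation ends. In Section~\ref{sec3} we discuss the transitions and a realization without scalars. In Section~\ref{sec4} we calculate the perturbations and compare them with observation. We conclude in Section~\ref{sec5}.

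\section{A Cascade of Independent Vacua\label{sec2}}

Consider $J\gg1$ sectors that interact with one another only through gravity during inflation. We make three assumptions.
\begin{enumerate}
\item Sector $j$ starts in a false vacuum with excess energy density $\Delta_j$. The energy of the true vacuum of the whole system is negligible.
\item Its bubbles nucleate as a Poisson process of constant rate $\tg_j$ per four-volume. They are born small and expand at the speed of light.
\item The energy released has pressure $p_r=\rho_r/3$, and after inflation it thermalizes with ordinary matter.
\end{enumerate}
The value of $p_r$ is correct for ultrarelativistic walls \cite{CMW}. Debris from collisions stays inside the bubbles of its own sector, so it cannot disturb that sector's false vacuum.

A point is in the false vacuum of sector $j$ exactly when its past light cone contains no nucleation of that sector. The probability is \cite{GW}
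\be
p_j=e^{-\tg_j s},\qquad s(t)=\frac{4\pi}{3}\int_0^t dt'\,\ell^3(t',t), \label{s}
\ee
where $s$ is the four-volume of the cone and $\ell=a(t')\int_{t'}^t dt''/a(t'')$. The mean vacuum energy is therefore
\be
\rl(s)=\sum_j\Delta_j e^{-\tg_j s}. \label{rho}
\ee
Its variance at a point is at most $\sum_j\Delta_j^2p_j$, which is negligible when many sectors contribute. With $M$ the reduced Planck mass, the averaged equations are
\bea
3M^2H^2&=&\rl+\rho_r,\nonumber\\
\dot\rho_r+4H\rho_r&=&-\dot\rho_\Lambda. \label{frw}
\eea
They imply
\be
\dot H=-\frac{2\rho_r}{3M^2}=-2H^2+\frac{2\rl}{3M^2}, \label{Hdot}
\ee
and the deviation from de Sitter space is $\epsilon\equiv-\dot H/H^2=2\Omega_r$.

We first show that every expanding solution with $\rho_r(0)\ge0$ becomes radiation dominated, provided that at large $s$
\be
\rl\le K s^{-\alpha}\quad\text{for some }\alpha>\tfrac12 . \label{cond}
\ee
This holds for any finite collection of sectors with positive rates. The argument uses no approximation beyond (\ref{s})--(\ref{frw}).

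Since $\rl$ decreases, $\rho_r$ stays nonnegative and $H$ is nonincreasing. Hence
\be
\int_0^{t-t'}e^{-H(t')\tau}d\tau\le\ell(t',t)\le\frac1{H(t)}. \label{ell}
\ee
Fix a unit of time, and suppose that $H=O(t^{-q})$ with $0\le q\le1$. This is true for $q=0$. For large $t$ and $t/2\le t'\le3t/4$, restrict the integral in (\ref{ell}) to $\tau\le t^q/4$. The exponent is then bounded, so $\ell\ge c\,t^q$ and $s\ge c'\,t^{1+3q}$ with positive constants. By (\ref{cond}),
\be
\frac{2\rl}{3M^2}\le B\,t^{-2q'},\qquad q'=\min\left\{1,\frac{\alpha(1+3q)}2\right\}.
\ee
For $t\ge1$ the function $At^{-q'}$ is a supersolution of (\ref{Hdot}) once $2A^2-A\ge B$. Taking $A$ large gives $H=O(t^{-q'})$.

The increment $\alpha(1+3q)/2-q$ is linear in $q$. It equals $\alpha/2$ at $q=0$ and $2\alpha-1$ at $q=1$, so it is bounded away from zero. After finitely many repetitions we reach $q=1$, and then $\rl=O(t^{-4\alpha})$. Also $\dot H\ge-2H^2$ gives $H^{-1}\le2t+H^{-1}(0)$. We conclude that
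\be
\Omega_\Lambda=O(t^{2-4\alpha})\to0 .
\ee

The threshold $1/2$ cannot be lowered. Suppose a continuum of sectors has $\rl\ge Ks^{-\alpha}$ with $0<\alpha<1/2$. The upper bound in (\ref{ell}) gives $s\le4\pi t/3H^3$. With $3M^2H^2\ge\rl$ this yields $H\ge c\,t^{-\alpha/(2-3\alpha)}$. Thus $Ht\to\infty$, and since $\epsilon=d(H^{-1})/dt$, the time average of $\epsilon$ tends to zero.

Let us now consider the inflationary stage. For constant $\epsilon$, put $z=a(t')/a(t)$. Then $H(t')=Hz^{-\epsilon}$ and $\ell=(z^\epsilon-z)/[(1-\epsilon)H]$, so at late times
\bea
\dot s&=&\frac{4\pi}{(1-\epsilon)^2H^3}\int_0^1dz\,z^\epsilon(z^\epsilon-z)^2\nonumber\\
&=&\frac{8\pi}{(1+3\epsilon)(2+2\epsilon)(3+\epsilon)H^3}.
\eea
The integral has a memory of about one e-fold, so a slow change of $\epsilon$ enters only at second order. Using $\rl=3M^2H^2(1-\epsilon/2)$ we find
\be
d\ln a=C\rl^2\left(1+\tfrac{16}3\epsilon+\dots\right)ds,\quad C=\frac1{12\pi M^4}. \label{clock}
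\ee

We introduce the decay probability per e-fold and the energy fraction of each sector,
\be
\gamma_j=\frac{\tg_j}{C\rl^2}\simeq\frac{4\pi\tg_j}{3H^4},\qquad w_j=\frac{\Delta_jp_j}{\rl},
\ee
and write $\overline{X}=\sum_jw_jX_j$. At leading order the decay rate of \cite{WPKA} is then
\be
\Gamma\equiv-\frac{\dot\rho_\Lambda}{\rl}=H\overline\gamma=2\epsilon H . \label{Gamma}
\ee
Our expansion assumes $\epsilon\ll1$ and $\overline{\gamma^2}=O(\epsilon^2)$ until shortly before inflation ends. Integrating (\ref{clock}) gives the number of e-folds that remain,
\be
N=C\int_s^\infty\rl^2\,ds'=C\sum_{i,j}\frac{\Delta_ip_i\,\Delta_jp_j}{\tg_i+\tg_j}, \label{N}
\ee
up to a term of order $\ln(1/\epsilon)$. This quadratic form will determine the perturbations.

\section{Nature of the Transitions\label{sec3}}

The condition imposed on each transition in \cite{WPKA} and in chain inflation is $\tg/H^4\gtrsim9/4\pi$. Here a typical sector has $\tg_j/H^4\simeq3\epsilon/2\pi<10^{-2}$ when the observed modes leave the Hubble radius. On its own such a sector would inflate forever. It completes because the decay of all the others lowers $H$. The total number of transitions seen by an observer per e-fold,
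\be
\nu=\sum_j\gamma_jp_j ,
\ee
is nevertheless large, so the universe never lingers in any one vacuum.

The simplest microphysics is a set of copies of one theory that has a single mass scale, taken at different values of that scale. Both $\Delta_j$ and $\tg_j$ have dimension four, so
\be
\tg_j=g\,\Delta_j,\qquad g\sim e^{-S_E}, \label{copies}
\ee
with a common Euclidean action $S_E$. No fundamental scalar is required. The sectors can be four-form fluxes discharged by membranes \cite{BT}. They can also be pure Yang--Mills theories with a common angle $\theta$ near $\pi$, which have a metastable vacuum at least for a large number of colors \cite{YM}.

In the second case the scale is exponential in the inverse squared gauge coupling. A smooth distribution of couplings therefore gives scales that are nearly uniform in their logarithm. This motivates our main example, which has $n_0\,d\Delta/\Delta$ sectors in each interval. Then (\ref{rho}) becomes
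\be
\rl=\frac{n_0}{gs}\left(e^{-g\Delta_{\rm min}s}-e^{-g\Delta_{\rm max}s}\right)\simeq\frac{n_0}{gs}. \label{logu}
\ee
The last form holds when the sectors now decaying, with $\Delta\sim\rl/n_0$, are far from both cutoffs. By (\ref{Gamma}), $\epsilon=u+O(u^2)$ with $u=g/(2n_0C\rl)$. Equation (\ref{clock}) reads $d\ln a=\frac12(u^{-1}+\frac{16}3+\dots)\,d\ln u$, so
\be
N=\frac1{2\epsilon}+\frac83\ln\frac1\epsilon+O(1). \label{Nlog}
\ee
We keep the logarithm because it amounts to about eleven e-folds. The constant depends on the last few e-folds, and we have not calculated it.

We will also need the energy $e$ per unit area of a wall. At physical radius $R$ we have $\dot R=1+HR$. The wall gains the vacuum energy that it sweeps up and loses energy by redshift, so $d(R^2e)/dt=R^2\Delta_j-HR^2e$. For constant $H$ the solution is
\be
e=\frac{\Delta_jR}{3(1+HR)}<\frac{\Delta_j}{3H}. \label{wall}
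\ee
Thus a bubble of any age perturbs the metric by only $O(\Delta_j/\rl)$ per Hubble time.

\section{Cosmological Perturbations\label{sec4}}

In \cite{WPKA} the adiabatic mode was quantized using $c_s^2=\dot p/\dot\rho$. During inflation this ratio is close to $-1$, so it cannot describe oscillations inside the Hubble radius. In our model every sector has a mass gap far above $H$, and there is no light scalar mode to quantize. The density fluctuations come from the positions of the bubbles. We work at leading order in $1/J$ and $\epsilon$. Neglected terms are of relative order $\epsilon$, up to a logarithm.

\subsection{Density Fluctuations}

\subsubsection{Adiabatic Fluctuations}

Let $\chi_j({\bf x})$ equal one in the false vacuum of sector $j$ and zero elsewhere. We evaluate it on a flat slice at a time $t_1$ a few e-folds after the modes of interest leave the Hubble radius. From then on each region evolves as a separate universe, and the final curvature perturbation $\zeta$ is the perturbation in the number of e-folds \cite{dN}. Replacing $p_j$ by $\chi_j$ in (\ref{N}) gives
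\be
\zeta=\sum_jN_j\,\delta\chi_j,\qquad N_j=\frac{2\Delta_j}{\rl}\sum_i\frac{w_i}{\gamma_i+\gamma_j}. \label{zeta}
\ee
Bubbles nucleated after $t_1$ add only white noise, suppressed by $(k/aH)^3$. The quadratic term in (\ref{N}) has coefficient $2\Delta_i\Delta_j/[\rl^2(\gamma_i+\gamma_j)]$. For $\gamma_j\sim\epsilon$ this is $O(\epsilon)N_iN_j$, and it adds only an $O(\epsilon)$ term to $f_{\rm NL}$.

Convexity of $1/x$ in (\ref{zeta}) gives
\be
\frac{\Delta_j}{\rl}\le\frac12(\gamma_j+2\epsilon)N_j . \label{back}
\ee
By (\ref{wall}), the gravitational effect of a bubble over a few e-folds is then smaller than its direct effect $N_j$ by a factor of order $\epsilon$. We may therefore calculate the statistics of $\chi_j$ in the unperturbed background, where different sectors are independent.

For $n$ points with past light cones ${\cal C}_1,\dots,{\cal C}_n$,
\be
\langle\chi_j({\bf x}_1)\cdots\chi_j({\bf x}_n)\rangle=p_j\,e^{-\tg_jU},
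\ee
where $U={\rm Vol}({\cal C}_1\cup\dots\cup{\cal C}_n)-s$. The exponent is of order $\gamma_j$ times the number of e-folds since the points lost causal contact, so we expand it to first order. By inclusion and exclusion, $-U$ equals $(-1)^n{\rm Vol}({\cal C}_1\cap\dots\cap{\cal C}_n)$ plus terms that omit at least one point. Such terms vanish in Fourier space when all momenta are nonzero. At this order, so do the products of lower moments that are subtracted to form the connected correlator.

A bubble nucleated at conformal time $-r$ ends with comoving radius $r$, and the volume element is $dr\,d^3y/H^4r^4$. Hence
\be
\tg_j{\rm Vol}\Big(\bigcap_i{\cal C}_i\Big)=\frac{3\gamma_j}{4\pi}\int\frac{dr\,d^3y}{r^4}\prod_i\Theta(r-|{\bf x}_i-{\bf y}|).
\ee
The Fourier transform of a ball is $4\pi f(kr)/k^3$, with $f(x)=\sin x-x\cos x$. Connected correlators of independent sectors add. Removing the factor $(2\pi)^3\delta^3(\sum_i{\bf k}_i)$, we obtain
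\be
\langle\zeta_{{\bf k}_1}\cdots\zeta_{{\bf k}_n}\rangle'_c=(-1)^n\frac{3\mu_n}{4\pi}\int_0^\infty\frac{dr}{r^4}\prod_{i=1}^n\frac{4\pi f(k_ir)}{k_i^3}, \label{master}
\ee
where
\be
\mu_n=\sum_j\gamma_jp_jN_j^n \label{mu}
\ee
is evaluated at Hubble crossing. For $n\ge4$ the integral is understood as a distribution. It is the integral for Poisson bubbles that appears in position space in \cite{CMW}, and all dependence on our model lies in the $\mu_n$.

Two of these moments are known. By definition $\mu_0=\nu$, and symmetrizing in $i$ and $j$ gives
\be
\mu_1=2\sum_{i,j}\frac{w_iw_j\gamma_j}{\gamma_i+\gamma_j}=1 . \label{sum}
\ee
This states that one e-fold of decays shortens inflation by one e-fold. The Cauchy--Schwarz inequality now implies
\be
\mu_2\ge\frac1\nu,\qquad {\cal R}\equiv\frac{\mu_3}{\mu_2^2}\ge1, \label{CS}
\ee
with equality for identical sectors.

\subsubsection{Entropy Fluctuations}

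Combinations of the $\delta\chi_j$ that leave $\rl$ unchanged are entropy modes. They change the later decay rate, and so they feed $\zeta$ outside the Hubble radius. This effect is not small, and it is already included in (\ref{zeta}), which is why $N_j$ is not simply proportional to $\Delta_j$. For identical sectors $N_j=\Delta/2\epsilon\rl$, and we recover the conserved quantity $\zeta=-H\delta\rl/\dot\rho_\Lambda$.

An independent perturbation of $\rho_r$ redshifts as $a^{-4}$. It changes $N$ by about $\delta\rho_r/\rl$, which is of order $\epsilon\zeta$. Once all sectors have decayed and their products have thermalized, with no conserved charge surviving from earlier times, the perturbations are adiabatic \cite{Weinberg}.

\subsection{Spectrum of Fluctuations}

For $n=2$ we use $\int_0^\infty f^2(x)\,dx/x^4=\pi/6$. Then (\ref{master}) gives $P(k)=2\pi^2\mu_2/k^3$, so the dimensionless spectrum is
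\be
\cp=\mu_2 . \label{P}
\ee
For identical sectors this is $1/\nu$, the same as for the single chain of \cite{CMW}. The observed $\cp=2.1\times10^{-9}$ \cite{Planck} and (\ref{CS}) require at least $4.7\times10^8$ transitions per e-fold.

To find the tilt, let a prime denote $d/d\ln a$. We have $\gamma_j'=4\epsilon\gamma_j$ and $p_j'=-\gamma_jp_j$. Writing $N_j=2C\Delta_j\int_s^\infty\rl(\sigma)e^{-\tg_j(\sigma-s)}d\sigma$ shows that $N_j'=\gamma_jN_j-2\Delta_j/\rl$. Therefore
\be
n_s-1=4\epsilon+\frac1{\mu_2}\sum_j\gamma_jp_jN_j\left(\gamma_jN_j-\frac{4\Delta_j}{\rl}\right). \label{ns}
\ee

\subsubsection{The Bispectrum}

For $n=3$ we have
\be
B=-\frac{48\pi^2\mu_3\,I}{(k_1k_2k_3)^3},\qquad I=\int_0^\infty\frac{dr}{r^4}\prod_if(k_ir).
\ee
Write $f(x)=\sum_{\sigma=\pm}\frac{\sigma}{2i}(1-i\sigma x)e^{i\sigma x}$. Put $q_i=\sigma_ik_i$, and let $Q$, $e_2$, $e_3$ be the elementary symmetric polynomials in the $q_i$. Then
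\be
\prod_if(k_ir)=\frac i8\sum_\sigma\sigma_1\sigma_2\sigma_3\,(1-iQr-e_2r^2+ie_3r^3)e^{iQr}.
\ee
We integrate each term over $r>\delta$. The power divergences cancel in the sum, because the full integrand is regular. The finite part of $\int_\delta^\infty r^{-m-1}e^{iQr}dr$ is $(iQ)^m(L+\sum_{l=1}^m1/l)/m!$, where $L=-\gamma_E-\ln(-iQ\delta)$. Using $Q^3-3Qe_2+3e_3=\sum_iq_i^3$, we get
\be
I=-\frac18\sum_\sigma\sigma_1\sigma_2\sigma_3\left[\frac L3\sum_iq_i^3+\frac49Q^3-Qe_2\right].
\ee
The sum over signs selects the coefficient of $q_1q_2q_3$ in a cubic polynomial. This is $6$ for $Q^3$, $3$ for $Qe_2$ and $0$ for $\sum_iq_i^3$. The imaginary part of $L$ cancels between $\sigma$ and $-\sigma$. The result is
\be
I=\frac{k_1k_2k_3}3+\sum_{\rm cyc}\frac{k_2^3+k_3^3-k_1^3}{12}\ln\frac{k_1+k_2+k_3}{k_2+k_3-k_1}. \label{I}
\ee

In the equilateral configuration $I=k^3(4+3\ln3)/12$. With the usual normalization $B=\frac{18}5\fnl P^2$,
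\be
\fnl=-\frac{5(4+3\ln3)}{18\pi^2}\,{\cal R}\simeq-0.205\,{\cal R}. \label{fnl}
\ee
By (\ref{CS}), every cascade of this kind has $\fnl<-0.20$ at leading order.

The bispectrum changes sign toward folded triangles, where it grows logarithmically. For a long mode $k_L\ll k$ at angle $\vartheta$ to the short modes, expanding (\ref{I}) gives
\be
\frac{B}{P(k_L)P(k)}\simeq\frac{6{\cal R}}{\pi^2}\,\frac{k_L}k\left[\cos\vartheta\,\ln\cot\frac\vartheta2-1\right]. \label{sq}
\ee
This is linear in $k_L/k$, whereas the physical squeezed signal of single-field slow-roll inflation begins at quadratic order. It comes from the sharp walls of large, old bubbles.

\subsubsection{Copies of One Theory}

Now impose (\ref{copies}), leaving the distribution of the $\Delta_j$ arbitrary. Then $\nu=g/C\rl$, and we have $\gamma_jp_j=\nu w_j$ and $\Delta_j/\rl=\gamma_j/\nu$. Equation (\ref{zeta}) becomes
\be
N_j=\frac{2h_j}\nu,\qquad h_j=\sum_i\frac{w_i\gamma_j}{\gamma_i+\gamma_j}\in(0,1).
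\ee
Thus $\mu_n=2^nm_n/\nu^{n-1}$ with $m_n=\overline{h^n}$, and $m_1=1/2$ by (\ref{sum}).

To bound $m_2$, choose a sector $j$ with probability $w_j$, and then a time $T$ from the exponential distribution of rate $\gamma_j$. The survival function of $T$ is $G(t)=\sum_iw_ie^{-\gamma_it}$, so $G(T)$ is uniform on $[0,1]$. Its mean for a given $j$ is $\int_0^\infty\gamma_je^{-\gamma_jt}G(t)\,dt=h_j$. Jensen's inequality gives
\be
\frac14\le m_2<\frac13 . \label{m2}
\ee
The amplitude is therefore nearly independent of the distribution:
\be
\cp=\frac{4m_2}\nu=\frac{m_2\,\rl}{3\pi gM^4},\qquad 1\le\nu\cp<\frac43 . \label{amp}
\ee
It also follows that $N_j<2\cp$. A bubble of any size changes $\zeta$ by only a few parts in $10^9$, so there is no big bubble problem.

The tilt (\ref{ns}) reduces to
\be
n_s-1=4\epsilon-\frac{\overline{\gamma h(2-h)}}{m_2}.
\ee
The quantity $h_j(2-h_j)$ is less than one and increases with $\gamma_j$. Its mean is $1-m_2$. Chebyshev's sum inequality then gives $2\epsilon(1-m_2)\le\overline{\gamma h(2-h)}\le2\epsilon$. With (\ref{m2}),
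\be
-4\epsilon\le n_s-1\le-2\epsilon\left(\frac1{m_2}-3\right)<0 , \label{red}
\ee
so the spectrum is always red.

Finally, write $h_j=\frac12+x_j$ and $v=\overline{x^2}<1/12$. Since $|x_j|\le1/2$ we have $\overline{x^3}\le v/2$, and
\be
{\cal R}=\frac{m_3}{2m_2^2}=\frac{1+12v+8\overline{x^3}}{(1+4v)^2}\le\frac{1+16v}{(1+4v)^2}.
\ee
The last expression increases for $v<1/8$ and equals $21/16$ at $v=1/12$. Together with (\ref{CS}) and (\ref{fnl}) this gives
\be
-0.27\le\fnl\le-0.20 . \label{window}
\ee

For the example (\ref{logu}) we can find $m_2$ exactly. With $y=g\Delta s$ the weights are $e^{-y}dy$, and $h=yF(y)$, where $F=\int_0^\infty e^{-yb}db/(1+b)$ obeys $dF/dy=F-1/y$. Define $T_l=\int_0^\infty y^le^{-y}F^2dy$, so that $m_2=T_2$. Doing the $y$ integral first gives
\be
T_0=\int_0^\infty\frac{\ln(1+b)}{b(1+b)}\,db=\frac{\pi^2}6 .
\ee
We also have $\int_0^\infty y^{l-1}e^{-y}F\,dy=(l-1)!/l$. Integrating the derivative of $y^le^{-y}F^2$ then yields $T_l=2(l-1)!/l-lT_{l-1}$ for $l\ge1$. Hence $m_2=\pi^2/3-3\simeq0.290$. Since $m_2$ is constant, (\ref{amp}) gives $\cp\propto\rl\propto1/\epsilon$. With $\nu=2n_0\epsilon$ we find
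\be
\cp=\frac{2(\pi^2/3-3)}{n_0\,\epsilon},\quad n_s-1=-2\epsilon,\quad\frac{dn_s}{d\ln k}=-4\epsilon^2 . \label{pred}
\ee

\subsubsection{Gravity Waves}

An isolated bubble is spherical and sources no linear tensor mode. At the order of our calculation the tensor spectrum is that of the vacuum, ${\cal P}_h=2H^2/\pi^2M^2$. Dividing by (\ref{amp}),
\be
r_{\rm vac}=\frac{2g}{\pi m_2},\qquad\frac{6g}\pi<r_{\rm vac}\le\frac{8g}\pi .
\ee
The vacuum tensor to scalar ratio is thus set by the tunneling factor $e^{-S_E}$. This replaces the relation $r=16\epsilon c_s$ of \cite{WPKA}.

Collisions between bubbles of the same sector add a classical signal, which we only estimate. They are rarer than nucleations by a factor of order $\epsilon$, and by (\ref{back}) each produces a strain of order $\epsilon N_j$. This suggests $r\sim\epsilon^3$, which is larger than $r_{\rm vac}$ but far below present limits.

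\subsubsection{Comparison with Observations}

The example (\ref{logu}) has two parameters, $g$ and $n_0$. For prompt thermalization, the scale $k=0.05\,{\rm Mpc}^{-1}$ leaves the Hubble radius at \cite{Planck}
\be
N\simeq61.2+\ln\frac{\rl^{1/4}}M+\frac14\ln\frac{\rl}{\rho_{\rm end}},
\ee
and the last term is $\frac14\ln(1/\epsilon)+O(1)$. Combining this with (\ref{Nlog}) and (\ref{pred}), and dropping the undetermined constants, gives $n_s\simeq0.969$ at $\rl^{1/4}=10^{10}$~GeV and $n_s\simeq0.972$ at $10^{12}$~GeV. Each e-fold of error in those constants moves $n_s$ by $8\times10^{-4}$, and can be absorbed by changing the scale by one e-fold. The $O(\epsilon^2)$ terms in $n_s$ act in the same way.

The measured value is $n_s=0.9682\pm0.0032$ from the microwave background, and $0.9728\pm0.0029$ when DESI is included \cite{data}. The running in (\ref{pred}) is about $-9\times10^{-4}$. This and (\ref{window}) are well within the Planck limits \cite{Planck}. The spread of scales matters: for identical sectors the same steps give $N\simeq1/4\epsilon+\frac43\ln(1/\epsilon)$, and hence $n_s\simeq0.988$ at $N=50$, which is excluded.

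As an example, take $\rl^{1/4}=10^{11}$~GeV and $\epsilon\simeq0.015$. The observed amplitude fixes
\be
n_0\simeq2\times10^{10},\qquad g\simeq4\times10^{-23},
\ee
so $S_E\approx50$ and the tunneling is semiclassical. The sectors decaying at that time have $\Delta_*^{1/4}\simeq3\times10^8$~GeV, while $H\simeq2\times10^3$~GeV. Their bubbles are born far smaller than the Hubble radius, as we assumed. A range $10^{-5}\Delta_*<\Delta<10\Delta_*$ is enough for (\ref{logu}). It spans a factor of about thirty in mass and contains $J\simeq3\times10^{11}$ sectors. The species cutoff $M/\sqrt J\simeq5\times10^{12}$~GeV \cite{Dvali} lies above all of these scales.

\section{Further Considerations and Conclusions\label{sec5}}

We have shown that a cascade of slow first order transitions can drive inflation, end it, and produce the observed spectrum. The exit is an exact property of the averaged equations. The decay rate (\ref{Gamma}) and the correlators (\ref{master}) follow from the nucleation rates at leading order in $\epsilon$. For copies of one theory, the amplitude (\ref{amp}), the red tilt (\ref{red}) and the window (\ref{window}) hold for any distribution of scales within that expansion.

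The scenario can be falsified. A detection of $r$ near $10^{-2}$ or of $|\fnl|\gg1$ would exclude the class of copies. Its distinctive signals, (\ref{I}) and (\ref{sq}), are too small for the microwave background and would require a survey with many more modes.

Several questions remain. The number of sectors is very large, and (\ref{CS}) shows that this is unavoidable when each decays once. Their tunneling actions must be similar, since a sector with a much larger action would survive to late times. We have assumed the initial false vacua and the final thermalization, and we have not embedded the model in string theory. An interval of matter domination before thermalization would shift the inferred energy scale. The constant in (\ref{Nlog}) and the gravity waves from collisions also remain to be calculated.

\begin{thebibliography}{99}
\bibitem{WPKA} S.~Watson, M.~J.~Perry, G.~L.~Kane and F.~C.~Adams, arXiv:hep-th/0610054.
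\bibitem{Guth} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23}, 347 (1981).
\bibitem{GW} A.~H.~Guth and E.~J.~Weinberg, Nucl.\ Phys.\ B {\bf 212}, 321 (1983).
\bibitem{FS} K.~Freese and D.~Spolyar, arXiv:hep-ph/0412145.
\bibitem{FT} B.~Feldstein and B.~Tweedie, arXiv:hep-ph/0611286.
\bibitem{WF} M.~W.~Winkler and K.~Freese, arXiv:2011.12980.
\bibitem{CMW} J.~M.~Cline, G.~D.~Moore and Y.~Wang, arXiv:1106.2188.
\bibitem{BBFS} M.~Barroso Varela, O.~Bertolami, K.~Freese and E.~I.~Sfakianakis, arXiv:2607.27193.
\bibitem{Barenboim} G.~Barenboim, arXiv:2509.16409.
\bibitem{IWI} D.~Bertacca, R.~Jimenez, S.~Matarrese, M.~Abdelaziz and M.~Traforetti, arXiv:2611.12772, and references therein.
\bibitem{BBD} D.~Battefeld, T.~Battefeld and A.-C.~Davis, arXiv:0806.1953.
\bibitem{LS} D.~La and P.~J.~Steinhardt, Phys.\ Rev.\ Lett.\ {\bf 62}, 376 (1989).
\bibitem{Barir} J.~Barir, M.~Geller, C.~Sun and T.~Volansky, arXiv:2203.00693.
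\bibitem{Buckley} M.~R.~Buckley, P.~Du, N.~Fernandez and M.~J.~Weikert, arXiv:2402.13309.
\bibitem{KOZ} H.~Kim, A.~K.~Ozmen and H.~Zoe, arXiv:2610.07880.
\bibitem{BT} J.~D.~Brown and C.~Teitelboim, Nucl.\ Phys.\ B {\bf 297}, 787 (1988).
\bibitem{YM} E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 81}, 2862 (1998); D.~Gaiotto, A.~Kapustin, Z.~Komargodski and N.~Seiberg, JHEP {\bf 05}, 091 (2017).
\bibitem{dN} M.~Sasaki and E.~D.~Stewart, Prog.\ Theor.\ Phys.\ {\bf 95}, 71 (1996); D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP {\bf 05}, 004 (2005).
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ D {\bf 70}, 083522 (2004).
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A9 and A10 (2020).
\bibitem{data} L.~Balkenhol {\it et al.}, as reviewed in Z.-C.~Qiu and Q.-G.~Huang, arXiv:2606.24474.
\bibitem{Dvali} G.~Dvali, arXiv:0706.2050.
\end{thebibliography}

\end{document}
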